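\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
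\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Deformations of Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable group is connective if the augmentation ideal of its full group $C^*$-algebra is connective. For an amenable group this says that the Kasparov groups of that ideal can be computed by asymptotic morphisms without suspensions. We determine the connective amenable groups: an amenable group $G$ is connective if and only if every nontrivial normal closure of a finite subset of $G$ admits a nonzero homomorphism to $\R$ which is bounded on each $G$-conjugacy class. We deduce that a group of subexponential growth is connective if and only if it is left-orderable, whereas some poly-$\Z$ groups are not connective. We also extend the wreath product theorem of Dadarlat, Pennig and Schneider to functions of finite range and to non-amenable acting groups.
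\end{abstract}

\maketitle

\section{Introduction}
Voiculescu's almost commuting unitary matrices \cite{Voi83} form a deformation of $C^*(\Z^2)$ which detects $K$-theory classes that no finite dimensional representation can see. Connes and Higson \cite{CH} turned deformations of this kind, called asymptotic morphisms, into a bivariant theory $E(A,B)=[[SA,SB\otimes\K]]$, which agrees with $KK(A,B)$ when $A$ is nuclear. The suspensions in this formula cannot always be removed. By the work of Dadarlat and Loring \cite{DL} and of Dadarlat and Pennig \cite{DP1}, for a separable nuclear $A$ the natural map $[[A,B\otimes\K]]\to KK(A,B)$ is bijective for all separable $B$ precisely when $A$ is \emph{connective}, see Definition~\ref{def:connective}. A countable group $G$ is called connective if the kernel $I(G)$ of the trivial representation of $C^*(G)$ has this property.

Which amenable groups are connective? Such a group must be torsion free, and a conjecture from \cite{Dad} suggested that this might be enough. Dadarlat and Pennig proved that torsion free central extensions preserve connectivity, so that torsion free nilpotent groups are connective \cite{DP1}. The main theorem of Dadarlat, Pennig and Schneider \cite[Thm.~3.2]{DPS} states that the wreath product $G\wr_J H$ is connective whenever $G$ and $H$ are amenable and connective. On the other hand, the Hantzsche--Wendt group is torsion free and not connective \cite{DP2}. Gabe \cite{Gabe} then showed that a separable exact $C^*$-algebra is connective if and only if its primitive spectrum has no nonempty compact open subset. This criterion is hard to apply to a group, since the primitive spectrum of $C^*(G)$ is rarely known. Dadarlat and Weld \cite{DW} used Mackey's description of the unitary dual to prove that a Bieberbach group is connective if and only if it is poly-$\Z$, or equivalently locally indicable. To our knowledge no group theoretic criterion was available for polycyclic groups, for metabelian groups, or even for virtually nilpotent groups.

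The main result of this paper, Theorem~\ref{thm:main}, answers the question for all amenable groups. It states that a countable amenable group $G$ is connective if and only if it satisfies the following condition.
\begin{itemize}
\item[(B)] If $N\neq\{1\}$ is the normal closure of a finite subset of $G$, then there is a nonzero homomorphism $f\colon N\to\R$ such that
\[
\sup_{g\in G}|f(gxg^{-1})|<\infty\qquad\text{for every }x\in N.
\]
\end{itemize}
The condition is necessary for all countable groups. The proof of sufficiency uses Gabe's theorem but requires no description of the primitive spectrum. Given a compact open subset of $\Prim I(G)$, we consider the representations whose tensor action preserves its complement. We show that they are exactly the representations of a quotient $G/N$, and that $N$ violates (B).

The criterion is easy to check in practice. It shows that every connective group is locally indicable (Corollary~\ref{cor:LI}), and it decides connectivity for all extensions of an abelian group by a torsion free abelian group (Corollary~\ref{cor:metabelian}). For instance, $\Z^n\rtimes_A\Z$ is connective if and only if each irreducible factor of the characteristic polynomial of $A$ has a root on the unit circle. Hence the characterization in \cite{DW} does not extend to polycyclic groups. It does extend, in terms of local indicability, to all groups of subexponential growth (Theorem~\ref{thm:growth}).

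We strengthen the wreath product theorem of \cite{DPS} in two ways. Theorem~\ref{thm:range} replaces the finitely supported functions $J\to G$ by the functions of finite range. Theorem~\ref{thm:wreath} removes the assumption that $H$ is amenable, and it allows $G$ to range over a class which contains the amenable connective groups and the free groups. We do not know whether (B) implies connectivity for non-amenable groups.

\section{Preliminaries}
Groups are discrete and, unless stated otherwise, countable. A representation of a group $G$ is a unitary representation on a separable Hilbert space. We use the same symbol for its extension to the full $C^*$-algebra $C^*(G)$, and we call it \emph{faithful} if this extension is injective. The canonical unitaries of $C^*(G)$ are denoted by $u_g$, the trivial representation by $\iota$, the regular representation by $\lambda_G$, and the representation on $\ell^2(G/H)$ by $\lambda_{G/H}$. We write $\bar\pi$ for the conjugate of $\pi$ and $\pi^\infty$ for its countably infinite multiple. Weak containment $\sigma\prec\pi$ means that $\ker\pi\subset\ker\sigma$ in $C^*(G)$. Tensor products of $C^*$-algebras are minimal.

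We use the following standard facts, see \cite[App.~E--G]{BHV} and \cite{BO}. Weak containment is preserved by passing to conjugates and by tensoring with a fixed representation. If $G$ is amenable, then $\lambda_G$ is faithful and $C^*(G)$ is nuclear. For a subgroup $H\subset G$, Fell's absorption principle states that
\begin{equation}\label{eq:Fell}
\pi\otimes\lambda_{G/H}\cong\Ind_H^G(\pi|_H).
\end{equation}
In particular $\pi\otimes\lambda_G$ is a multiple of $\lambda_G$. If $N$ is normal in $G$, we denote by $I(G,N)$ the kernel of $C^*(G)\to C^*(G/N)$. It is the closed linear span of the elements $u_g(u_x-1)$ with $g\in G$ and $x\in N$, and $I(G,G)=I(G)$.

Let $\cH$ be a separable infinite dimensional Hilbert space and set $CL(\cH)=C_0(0,1]\otimes L(\cH)$.

\begin{definition}[\cite{DP1,DPS}]\label{def:connective}
A separable $C^*$-algebra $A$ is \emph{connective} if it admits an injective $*$-homomorphism into $\prod_n CL(\cH)/\bigoplus_n CL(\cH)$ that has a completely positive contractive lift to $\prod_n CL(\cH)$. A group $G$ is \emph{connective} if $I(G)$ is.
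\end{definition}

Separable subalgebras of $CL(\cH)$ are connective, and so are subalgebras of connective $C^*$-algebras. Moreover, a separable $C^*$-algebra which is homotopy equivalent to a connective one is connective \cite{DP1}. The first part of the next theorem is \cite[Prop.~2.7(i)]{DP2} and the second is contained in \cite[Thm.~A]{Gabe}.

\begin{theorem}[Dadarlat--Pennig, Gabe]\label{thm:Gabe}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}[\rm (a)]
\item If $A$ is connective, then $\Prim A$ has no nonempty compact open subset.
\item If $A$ is exact and $\Prim A$ has no nonempty compact open subset, then $A$ embeds in $C_0(0,1]\otimes\mathcal{O}_2\subset CL(\cH)$. In particular $A$ is connective.
\end{enumerate}
\end{theorem}

The open subsets of $\Prim A$ are the primitive spectra of the closed ideals of $A$. We will use compactness in the following form.

\begin{lemma}\label{lem:compact}
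Let $\cI$ be a closed ideal of a separable $C^*$-algebra $A$ such that $\Prim\cI$ is compact. Then there are $a\in\cI$ and $\delta>0$ such that every representation $\pi$ of $A$ with $\|\pi(a)\|<\delta$ vanishes on $\cI$.
\end{lemma}

\begin{proof}
Let $a$ be a strictly positive element of $\cI$. The sets $\{P\in\Prim\cI:\|a+P\|>1/k\}$ are open \cite[3.3.2]{Dix}, they increase with $k$, and they cover $\Prim\cI$. Hence one of them is all of $\Prim\cI$. Let $\delta=1/k$ for such a $k$. If $\pi(\cI)\neq0$, then $\pi(\cI)$ has an irreducible representation. Composing it with $\pi$ shows that $\|\pi(a)\|>\delta$.
\end{proof}

For subsets $F,S\subset G$ we put $F^S=\{sxs^{-1}:s\in S,\ x\in F\}$, and we abbreviate $F^{\{g\}}$ to $F^g$. The normal closure of $F$ is $\ncl{F}_G=\langle F^G\rangle$.

\begin{definition}\label{def:expansive}
Let $N$ be a normal subgroup of $G$. A homomorphism $f\colon N\to\R$ is \emph{$G$-bounded} if $\sup_{g\in G}|f(gxg^{-1})|<\infty$ for each $x\in N$. We call $N$ \emph{expansive} in $G$ if it is the normal closure of a finite set and it has no nonzero $G$-bounded homomorphism to $\R$. Thus $G$ has \emph{property} (B) if it has no nontrivial expansive normal subgroup.
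\end{definition}

The terminology is explained in Remark~\ref{rem:expansive}.

\begin{lemma}\label{lem:B}
\begin{enumerate}[\rm (a)]
\item Let $F\subset G$ be finite. Then $\ncl{F}_G$ is not expansive if and only if there is a homomorphism $\ncl{F}_G\to\R$ which is bounded on $F^G$ and does not vanish identically on $F$.
\item Property {\rm(B)} passes to subgroups.
\item If $p\colon G\to Q$ is a homomorphism and $Q$ has property {\rm(B)}, then every expansive normal subgroup of $G$ is contained in $\ker p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x$ is a product of $k$ elements of $(F\cup F^{-1})^G$, then so is each conjugate of $x$. Hence a homomorphism $f\colon\ncl{F}_G\to\R$ is $G$-bounded if and only if it is bounded on $F^G$. If $f\neq0$, then $f(gxg^{-1})\neq0$ for some $g\in G$ and $x\in F$, and we may replace $f$ by $f(g\,\cdot\,g^{-1})$.

(b) For a finite subset $F$ of a subgroup $L$, restrict the homomorphism given by (a) from $\ncl{F}_G$ to $\ncl{F}_L$.

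(c) Suppose that $F\subset G$ is finite and $F\not\subset\ker p$. Let $f$ be given by (a) for the subset $p(F)$ of $Q$. Then $f\circ p$ is defined on $\ncl{F}_G$, bounded on $F^G$ and not identically zero on $F$.
\end{proof}

\section{Connective amenable groups}
We first show that the expansive subgroups are those on which the trivial representation is rigid for the operator norm. One direction is a rescaling argument, of the kind that is customary for producing homomorphisms or cocycles from small displacements.

\begin{proposition}\label{prop:rigid}
Let $N$ be a normal subgroup of a group $G$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $N$ is expansive in $G$.
\item There are a finite set $F\subset N$ and $\ep>0$ such that every representation $\sigma$ of $G$ with $\|\sigma(x)-1\|<\ep$ for all $x\in F$ is trivial on $N$.
\end{enumerate}
If these conditions hold, then $\Prim I(G,N)$ is compact.
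\end{proposition}

\begin{proof}
We may assume that $N\neq\{1\}$.

(ii) $\Rightarrow$ (i). Applying (ii) to $\lambda_{G/\ncl{F}_G}$ gives $N=\ncl{F}_G$. Let $f\colon N\to\R$ be a $G$-bounded homomorphism and put $\sigma_t=\Ind_N^G(e^{itf})$ for $t>0$. The restriction of $\sigma_t$ to $N$ is the direct sum of the characters $x\mapsto e^{itf(g^{-1}xg)}$, where $g$ runs over a set of coset representatives containing $1$. Therefore
\[
\|\sigma_t(x)-1\|\leq t\,\sup_{g\in G}|f(g^{-1}xg)|,\qquad x\in N.
\]
By (ii), $e^{itf}=1$ on $N$ for all sufficiently small $t$. Hence $f=0$.

(i) $\Rightarrow$ (ii). Write $N=\ncl{F}_G$ with $F$ finite and suppose that (ii) fails. Then there are representations $\sigma_n$ on Hilbert spaces $\cH_n$, none of them trivial on $N$, such that
\[
\delta_n:=\max_{x\in F}\|\sigma_n(x)-1\|\longrightarrow0.
\]
Note that $\delta_n>0$. For $x\in N$ let $|x|$ be the least number of factors needed to write $x$ as a product of elements of $(F\cup F^{-1})^G$. This number is invariant under conjugation by $G$, and $\|\sigma_n(x)-1\|\leq|x|\,\delta_n$.

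After passing to a subsequence we may assume that all the maxima are attained at the same $x_0\in F$. Choose linear functionals $\omega_n$ of norm one on $L(\cH_n)$ with $\omega_n(\sigma_n(x_0)-1)=\delta_n$. Fix a free ultrafilter $\mathcal U$ on $\N$ and set
\[
f(x)=\lim_{n\to\mathcal U}\ \delta_n^{-1}\operatorname{Re}\omega_n(\sigma_n(x)-1),\qquad x\in N.
\]
Then $|f(x)|\leq|x|$ and $f(x_0)=1$. For $x,y\in N$ we have
\[
(\sigma_n(xy)-1)-(\sigma_n(x)-1)-(\sigma_n(y)-1)=(\sigma_n(x)-1)(\sigma_n(y)-1),
\]
and the right hand side has norm at most $|x|\,|y|\,\delta_n^2$. Thus $f$ is a nonzero $G$-bounded homomorphism, contrary to (i).

Finally, assume (ii) and let $b=\sum_{x\in F}(u_x-1)^*(u_x-1)\in I(G,N)$. If an irreducible representation $\sigma$ of $G$ is trivial on $N$, then $\sigma(b)=0$. Otherwise $\|\sigma(b)\|\geq\ep^2$. So $\Prim I(G,N)$ identifies with
\[
\{P\in\Prim C^*(G):\|b+P\|\geq\ep^2\},
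\]
which is compact by \cite[3.3.7]{Dix}.
\end{proof}

\begin{remark}\label{rem:expansive}
Let $N$ be the normal closure of a finite set. The group $G$ acts by automorphisms on the compact abelian group $\Hom(N,\T)$. Such an action is called expansive if some neighborhood of the identity contains no orbit other than that of the identity. This happens exactly when $N$ is expansive in the sense of Definition~\ref{def:expansive}. For one direction apply (ii) to the representations induced from characters of $N$, and for the other consider the characters $e^{itf}$. The description of expansive algebraic actions by the absence of bounded real solutions is well known, see \cite{Schmidt} and \cite[Thm.~3.1]{CL}.
\end{remark}

The next proposition is the key step. It shows that for an amenable group every compact open subset of $\Prim I(G)$ is contained in one of those just constructed. The second step of the proof is a version of Burnside's classical argument on tensor powers of a faithful representation.

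\begin{proposition}\label{prop:key}
Let $G$ be an amenable group and let $\cI\subset I(G)$ be a closed ideal such that $\Prim\cI$ is compact. Then $\cI\subset I(G,N)$ for some expansive normal subgroup $N$ of $G$.
\end{proposition}

\begin{proof}
Put $A=C^*(G)$ and let $\rho$ be a representation of $G$ whose kernel in $A$ is $\cI$. A representation vanishes on $\cI$ if and only if it is weakly contained in $\rho$. In particular $\iota\prec\rho$. Let $\cS$ be the class of all representations $\sigma$ of $G$ such that
\[
\sigma\otimes\rho\prec\rho\qquad\text{and}\qquad\bar\sigma\otimes\rho\prec\rho,
\]
and let $N$ be the normal subgroup of those $x\in G$ for which $\sigma(x)=1$ for all $\sigma\in\cS$.

\textbf{Step 1.} \emph{Properties of $\cS$.} The class $\cS$ contains $\iota$ and is closed under conjugates and countable direct sums. If $\tau\prec\sigma\in\cS$, then $\tau\in\cS$. If $\sigma,\tau\in\cS$, then
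\[
\sigma\otimes\tau\otimes\rho\prec\sigma\otimes\rho\prec\rho,
\]
and likewise for the conjugates, so that $\sigma\otimes\tau\in\cS$. Finally, each $\sigma\in\cS$ vanishes on $\cI$, because $\sigma\cong\sigma\otimes\iota\prec\sigma\otimes\rho\prec\rho$.

\textbf{Step 2.} \emph{We have $\lambda_{G/N}\in\cS$ and $\cI\subset I(G,N)$.} This is clear if $N=G$. Otherwise let $g_1,g_2,\dots$ be a list of the elements of $G\setminus N$, possibly with repetitions. Choose $\sigma_k\in\cS$ and a unit vector $\xi_k$ with $\sigma_k(g_k)\xi_k\neq\xi_k$. The function
\[
\varphi_k(g)=\tfrac12\bigl(1+\operatorname{Re}\langle\sigma_k(g)\xi_k,\xi_k\rangle\bigr)
\]
is a vector state of $\iota\oplus\sigma_k\oplus\bar\sigma_k\in\cS$. It takes values in $[0,1]$, it equals $1$ on $N$, and $\varphi_k(g_k)<1$. By Step~1, $\psi_n=(\varphi_1\cdots\varphi_n)^n$ is a vector state of some $\pi_n\in\cS$. The functions $\psi_n$ converge pointwise to the characteristic function of $N$, which is the state defined by the canonical cyclic vector of $\lambda_{G/N}$. It follows that $\lambda_{G/N}\prec\bigoplus_n\pi_n$, and hence $\lambda_{G/N}\in\cS$.

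Since $G/N$ is amenable, the kernel of $\lambda_{G/N}$ in $A$ is $I(G,N)$. Step~1 now gives $\cI\subset I(G,N)$.

\textbf{Step 3.} \emph{$N$ is expansive.} Suppose not. By Proposition~\ref{prop:rigid} and the countability of $N$, there are representations $\sigma_n$ of $G$, none of them trivial on $N$, with $\|\sigma_n(x)-1\|\to0$ for every $x\in N$. Since the elements $u_g(u_x-1)$ span a dense subspace of $I(G,N)$, we get
\begin{equation}\label{eq:small}
\lim_{n\to\infty}\|\sigma_n(c)\|=0\qquad\text{for all }c\in I(G,N).
\end{equation}
Let $D=\rho(A)$ and let $\Delta\colon A\to A\otimes D$ be the $*$-homomorphism with $\Delta(u_g)=u_g\otimes\rho(g)$. For any representation $\sigma$ of $G$, the representation $\sigma\otimes\rho$ of $G$ extends to $A$ as $(\sigma\otimes\id_D)\circ\Delta$.

Let $a\in\cI$ and $\delta>0$ be given by Lemma~\ref{lem:compact}. By Step~2 we have $(\lambda_{G/N}\otimes\id_D)(\Delta(a))=0$. As $\lambda_{G/N}$ is faithful on $C^*(G/N)$, the image of $\Delta(a)$ in $C^*(G/N)\otimes D$ is zero. The algebra $D$ is nuclear, being a quotient of $A$, and so the sequence
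\[
0\to I(G,N)\otimes D\to A\otimes D\to C^*(G/N)\otimes D\to0
\]
is exact. Thus $\Delta(a)\in I(G,N)\otimes D$. Approximating $\Delta(a)$ by finite sums of elementary tensors in this algebra and using \eqref{eq:small}, we obtain
\[
\|(\sigma_n\otimes\rho)(a)\|=\|(\sigma_n\otimes\id_D)(\Delta(a))\|\longrightarrow0.
\]
The same argument applies to the representations $\bar\sigma_n$. By the choice of $a$ and $\delta$, both $\sigma_n\otimes\rho$ and $\bar\sigma_n\otimes\rho$ vanish on $\cI$ for large $n$. This means that $\sigma_n\in\cS$. But then $\sigma_n$ is trivial on $N$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Every countable connective group has property {\rm(B)}. A countable amenable group is connective if and only if it has property {\rm(B)}.
\end{theorem}

\begin{proof}
If $N$ is a nontrivial expansive normal subgroup of $G$, then $\Prim I(G,N)$ is a nonempty compact open subset of $\Prim I(G)$ by Proposition~\ref{prop:rigid}. So $G$ is not connective, by Theorem~\ref{thm:Gabe}(a).

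Suppose that $G$ is amenable and has property (B). By Proposition~\ref{prop:key}, every closed ideal of $I(G)$ with compact primitive spectrum is contained in $I(G,\{1\})=0$. Since $I(G)$ is separable and nuclear, it is connective by Theorem~\ref{thm:Gabe}(b).
\end{proof}

Recall that a group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. Such groups are left-orderable \cite{BH}. For Bieberbach groups the following is due to Dadarlat and Weld \cite{DW}.

\begin{corollary}\label{cor:LI}
Every connective group is locally indicable.
\end{corollary}

\begin{proof}
Let $L$ be a nontrivial finitely generated subgroup. It has property (B) by Theorem~\ref{thm:main} and Lemma~\ref{lem:B}(b). So $L$ is not expansive in itself, and there is a nonzero homomorphism $L\to\R$. Its image is a nonzero free abelian group.
\end{proof}

The next corollary contains the result of \cite{DP1} on central extensions and the result of \cite[Cor.~3.3]{DPS} on semidirect products by periodic actions.

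\begin{corollary}\label{cor:extension}
Let $1\to K\to G\to Q\to1$ be an extension in which $K$ and $Q$ are amenable and connective. Suppose that each $G$-conjugacy class in $K$ is a finite union of $K$-conjugacy classes, as is the case if $Q\to\mathrm{Out}(K)$ has finite image. Then $G$ is connective.
\end{corollary}

\begin{proof}
Let $N=\ncl{F}_G$ be expansive, with $F$ finite. By Lemma~\ref{lem:B}(c), $N\subset K$. By assumption $F^G=(F')^K$ for a finite set $F'\subset K$. Hence $N=\ncl{F'}_K$, and every $K$-bounded homomorphism $N\to\R$ is $G$-bounded. So $N$ is expansive in $K$, and therefore trivial.
\end{proof}

For general extensions the answer depends on the action, even when both groups are abelian. In the next proof, the algebraic test for expansiveness is essentially Schmidt's \cite{Schmidt}. We regard a character $\chi\colon Q\to\T$ also as a ring homomorphism $\Z[Q]\to\C$.

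\begin{corollary}\label{cor:metabelian}
Let $1\to M\to G\to Q\to1$ be an extension with $M$ abelian and $Q$ torsion free abelian, and view $M$ as a module over $R=\Z[Q]$. Then $G$ is connective if and only if for each nonzero $m\in M$ there is a character $\chi\colon Q\to\T$ which vanishes on $\Ann_R(m)$.
\end{corollary}

\begin{proof}
The group $Q$ has property (B), since its finitely generated subgroups are free abelian. By Theorem~\ref{thm:main} and Lemma~\ref{lem:B}(c), $G$ is connective if and only if no nonzero finitely generated submodule $N$ of $M$ is expansive in $G$.

Suppose that $G$ is connective and $m\neq0$. Let $f$ be a nonzero $G$-bounded homomorphism on $N=Rm$. The bounded function $q\mapsto f(qm)$ defines a nonzero functional on the Banach algebra $\ell^1(Q)$ which vanishes on $\Ann_R(m)$. The closed linear span of $\Ann_R(m)$ is therefore a proper ideal of $\ell^1(Q)$. By Gelfand theory it is annihilated by a character of $Q$.

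Conversely, assume the condition and let $N\neq0$ be a finitely generated submodule. Choose $0\neq m\in N$ and a corresponding $\chi$. The prime ideal $\mathfrak p=\ker(\chi\colon R\to\C)$ contains $\Ann_R(m)$, so $N_{\mathfrak p}\neq0$. By Nakayama's lemma $N_{\mathfrak p}/\mathfrak pN_{\mathfrak p}\neq0$. Since $\chi$ embeds the residue field of $\mathfrak p$ in $\C$, we get $N\otimes_{R,\chi}\C\neq0$. Thus there is a nonzero additive map $h\colon N\to\C$ with $h(qx)=\chi(q)h(x)$ for $q\in Q$ and $x\in N$. Its real and imaginary parts are $G$-bounded, and one of them is nonzero.
\end{proof}

\begin{example}\label{ex:solvable}
The Baumslag--Solitar group $BS(1,2)=\Z[1/2]\rtimes\Z$ is not connective. Indeed $t-2\in\Z[t^{\pm1}]$ annihilates $\Z[1/2]$ and has no zero on $\T$.

Next let $A\in GL_n(\Z)$ and $G=\Z^n\rtimes_A\Z$. The annihilator of a nonzero $m\in\Z^n$ consists of the integral Laurent polynomials which are divisible over $\Q$ by the minimal polynomial $\mu_m$ of $A$ at $m$. Each $\mu_m$ is a product of irreducible factors of the characteristic polynomial of $A$, and each such factor is equal to some $\mu_m$. Hence $G$ is connective if and only if every $\Q$-irreducible factor of the characteristic polynomial has a root of modulus one.

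For $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ we obtain a poly-$\Z$ group which is not connective. For the companion matrix of $t^4-t^3-t^2-t+1$ we obtain a connective polycyclic group of exponential growth. This polynomial is irreducible, and its roots satisfy $t+t^{-1}=(1\pm\sqrt{13})/2$, so exactly two of them lie on $\T$.
\end{example}

\section{Wreath products}
Let $G$ and $H$ be groups and let $J$ be an $H$-set. Then $H$ acts on the group of functions $J\to G$ by $(h\cdot b)(j)=b(h^{-1}j)$. The wreath product $G\wr_JH$ is the semidirect product of $H$ with the subgroup $\bigoplus_JG$ of finitely supported functions. It is contained in the group $\mathcal F(J,G)\rtimes H$, where $\mathcal F(J,G)$ is the possibly uncountable group of functions with finite range. Thus the following theorem contains \cite[Thm.~3.2]{DPS}. It also applies to $C(X,G)\rtimes H$ for any action of $H$ on a Cantor set $X$, if $G$ and $H$ are amenable.

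\begin{theorem}\label{thm:range}
Let $G$ and $H$ be countable connective groups and let $J$ be any $H$-set. Then every countable amenable subgroup $\Gamma$ of $\mathcal F(J,G)\rtimes H$ is connective.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $G$ and $H$ have property (B), and it suffices to show that $\Gamma$ does. Suppose that $N=\ncl{F}_\Gamma$ is nontrivial and expansive, with $F$ finite. By Lemma~\ref{lem:B}(c), $F\subset\mathcal F(J,G)$. The set $F_0\subset G$ of all values of members of $F$ is finite and contains an element other than $1$. By Lemma~\ref{lem:B}(a) there is a homomorphism $f_0\colon\ncl{F_0}_G\to\R$ which is bounded on $F_0^G$ and satisfies $f_0(x(j))\neq0$ for some $x\in F$ and $j\in J$. Every element of $F^\Gamma$ is a function with values in $F_0^G$. Hence $y\mapsto f_0(y(j))$ is a well defined homomorphism on $N$, which is bounded on $F^\Gamma$ and nonzero at $x$. This is a contradiction.
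\end{proof}

One cannot allow arbitrary functions $J\to G$. The map $x\mapsto(2^{-k}x)_{k\in\Z}$ induces an embedding of $BS(1,2)$ in the unrestricted wreath product of the connective groups $\Z[1/2]$ and $\Z$.

We now turn to non-amenable wreath products, where Theorem~\ref{thm:Gabe}(b) is no longer available. A \emph{path} of representations is a family $(\pi_t)_{t\in[0,1]}$ on one Hilbert space such that $t\mapsto\pi_t(g)$ is norm continuous for each group element $g$. For infinite dimensional representations we write $\pi\sim\sigma$ if there is a path from $\pi$ to a representation unitarily equivalent to $\sigma$. If the two act on the same space, then the path can be chosen to end at $\sigma$, since the unitary group is path connected. The relation $\sim$ is an equivalence relation, and it is preserved by tensoring with a fixed representation and by composing with group homomorphisms.

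\begin{definition}
A group $G$ is \emph{strongly connective} if $\lambda_G^\infty\sim\iota^\infty$.
\end{definition}

If $G$ is strongly connective, then by \eqref{eq:Fell} every representation $\pi$ of $G$ satisfies
\begin{equation}\label{eq:all}
\pi^\infty\cong\pi\otimes\iota^\infty\sim\pi\otimes\lambda_G^\infty\cong\lambda_G^\infty\sim\iota^\infty.
\end{equation}
Taking $\pi$ faithful, we get an embedding of $I(G)$ in $CL(\cH)$. So strongly connective groups are connective.

\begin{proposition}\label{prop:strong}
Every amenable connective group is strongly connective. The class of strongly connective groups is closed under subgroups, finite direct products and countable free products. In particular it contains the free groups.
\end{proposition}

\begin{proof}
Let $G$ be amenable and connective. By Theorem~\ref{thm:Gabe} there is an embedding $\Phi\colon I(G)\to CL(\cH)$. The formula $\pi_t(g)=1+\Phi(u_g-1)(t)$ defines a path of representations with $\pi_0=\iota^\infty$. By uniform continuity, $t\mapsto\bigoplus_{s\in\Q\cap[0,1]}\pi_{st}^\infty$ is again a path. It joins $\iota^\infty$ to a faithful representation $\rho$ of infinite multiplicity. The representation $\Lambda=\lambda_G^\infty$ is also faithful and of infinite multiplicity. By Voiculescu's theorem \cite{Voi76} there are unitaries $v_n$ such that $\sigma_n=v_n\rho(\cdot)v_n^*$ converges to $\Lambda$ pointwise in norm.

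It remains to see that $\rho^\infty\sim\Lambda^\infty$. This is a case of the asymptotic form of Voiculescu's theorem due to Dadarlat and Eilers \cite{DE}, and we include a short argument. Put $w_n=v_{n+1}v_n^*$. Then $w_n\sigma_n(\cdot)w_n^*=\sigma_{n+1}$, so $\|[w_n,\sigma_n(g)]\|\to0$ for all $g\in G$. By Kuiper's theorem \cite{Kui} the loop $z\mapsto z\cdot1$ in the unitary group of $\ell^2(\N)$ is null-homotopic. Hence there is a continuous path of unitaries $(W_s)_{s\in[0,1]}$ in $C(\T)\otimes L(\ell^2(\N))$ from $1$ to $z\otimes1$. Let $W_{n,s}$ be the image of $W_s$ under the $*$-homomorphism given by $z\otimes T\mapsto w_n\otimes T$. The compact set $\{W_s\}$ can be approximated to any accuracy by finitely many Laurent polynomials in $z$ with coefficients in $L(\ell^2(\N))$. Therefore
\[
\lim_{n\to\infty}\ \sup_{s\in[0,1]}\|[W_{n,s},\sigma_n(g)\otimes1]\|=0,\qquad g\in G.
\]
Thus the paths $s\mapsto W_{n,s}(\sigma_n(\cdot)\otimes1)W_{n,s}^*$, which join $\sigma_n^\infty$ to $\sigma_{n+1}^\infty$, converge to $\Lambda^\infty$ at each $g$, uniformly in $s$. Run the $n$-th of them on the interval $[1-\frac1n,1-\frac1{n+1}]$ and put $\Lambda^\infty$ at time $1$. This is a path from $\sigma_1^\infty\cong\rho^\infty$ to $\Lambda^\infty$.

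For the permanence properties, note that the restriction of $\lambda_G^\infty$ to a subgroup $L$ is equivalent to $\lambda_L^\infty$. This settles subgroups. For a direct product, take the tensor product of the paths for the two factors. For a free product $G$ of strongly connective groups $G_i$, join each $\lambda_G^\infty|_{G_i}$ to the trivial representation on the same space. By the universal property of $G$, these paths define a path from $\lambda_G^\infty$ to $\iota^\infty$.
\end{proof}

\begin{lemma}\label{lem:cylinder}
Let $p\colon\Gamma\to H$ be a group homomorphism, with $H$ connective. Suppose that there are a faithful representation $\pi$ of $\Gamma$ and a representation $\tau$ of $H$ such that $\pi\sim\tau\circ p$. Then $\Gamma$ is connective.
\end{lemma}

\begin{proof}
We may assume that there is a path $(\pi_t)$ on $\cH$ with $\pi_0=\pi$ and $\pi_1=\tau\circ p$. Let $C\subset L(\cH)$ be a separable $C^*$-algebra containing the ranges of $\tau$ and of all the $\pi_t$. Consider the mapping cylinder
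\[
E=\{(k,d)\in C([0,1],C)\oplus I(H):k(1)=\tau(d)\}.
\]
The endomorphisms $(k,d)\mapsto(k(\max\{\,\cdot\,,s\}),d)$, $s\in[0,1]$, form a deformation retraction of $E$ onto a copy of $I(H)$. By homotopy invariance $E$ is connective. The $*$-homomorphism $I(\Gamma)\to E$ given by $a\mapsto((\pi_t(a))_t,p(a))$ is injective, because $\pi_0$ is faithful.
\end{proof}

As in \cite[Prop.~3.1]{DPS}, the next proof takes the tensor power over $J$ of a deformation of $G$. There, amenability of $H$ is used to show that the resulting representation of the crossed product is faithful. Here we tensor with an arbitrary representation of the wreath product and apply \eqref{eq:Fell} instead.

\begin{theorem}\label{thm:wreath}
Let $G$ be a strongly connective group, for instance an amenable connective group or a free group. Let $H$ be any countable connective group and let $J$ be a countable $H$-set. Then $G\wr_JH$ is connective. If $H$ is strongly connective, then so is $G\wr_JH$.
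\end{theorem}

\begin{proof}
Put $\Gamma=G\wr_JH$. Let $p\colon\Gamma\to H$ be the quotient map, and regard $H$ also as a subgroup of $\Gamma$. Let $\cE=\ell^2(G)\otimes\ell^2(\N)$, and let $(\pi_t)$ be a path of representations of $G$ on $\cE$ with $\pi_0=\lambda_G\otimes1$ and $\pi_1=\iota^\infty$. Fix a unit vector $\eta\in\ell^2(\N)$. Form the tensor product $\cE^{\otimes J}$ of Hilbert spaces with respect to the unit vector $\xi=\delta_1\otimes\eta$. The group $H$ acts on it by permuting the factors, and this representation $P$ fixes the vector $\xi^{\otimes J}$. For $b\in\bigoplus_JG$ and $h\in H$ set
\[
R_t(bh)=\Bigl(\bigotimes_{j\in J}\pi_t(b(j))\Bigr)P(h).
\]
Each $R_t$ is a representation of $\Gamma$. Since $b$ has finite support, $t\mapsto R_t(bh)$ is norm continuous.

At $t=1$ we have $R_1=P\circ p$, which contains $\iota$. To describe $R_0$, write
\[
\cE^{\otimes J}=\ell^2\Bigl(\bigoplus_JG\Bigr)\otimes\ell^2(\N)^{\otimes J}.
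\]
On the first factor $\bigoplus_JG$ acts by left translations and $H$ acts by conjugation, and this is the representation $\lambda_{\Gamma/H}$. Hence $R_0\cong\lambda_{\Gamma/H}\otimes(P'\circ p)$, where $P'$ is the permutation representation of $H$ on the second factor.

Let $\Pi$ be an infinite dimensional representation of $\Gamma$ and put $\Pi'=\Pi|_H\circ p$. The representations $\Pi$ and $\Pi'$ agree on $H$. By \eqref{eq:Fell} we have $\Pi\otimes\lambda_{\Gamma/H}\cong\Pi'\otimes\lambda_{\Gamma/H}$, and therefore
\begin{equation}\label{eq:chain}
\Pi\otimes R_1\ \sim\ \Pi\otimes R_0\ \cong\ \Pi'\otimes R_0\ \sim\ \Pi'\otimes R_1\ =\ (\Pi|_H\otimes P)\circ p.
\end{equation}
If $\Pi$ is faithful, then so is $\Pi\otimes R_1$, since it contains $\Pi$. Lemma~\ref{lem:cylinder} shows that $\Gamma$ is connective.

If $H$ is strongly connective, take $\Pi=\lambda_\Gamma^\infty$. Then the left end of \eqref{eq:chain} is equivalent to $\lambda_\Gamma^\infty$. The representation $\Pi|_H\otimes P$ has infinite multiplicity, so $\Pi|_H\otimes P\sim\iota^\infty$ by \eqref{eq:all}. Hence $\lambda_\Gamma^\infty\sim\iota^\infty$.
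\end{proof}

\begin{example}
Every group obtained from amenable connective groups by repeatedly forming subgroups, finite direct products, free products and wreath products is connective. This applies to $\Z\wr F_2$ and to $F_2\wr F_2$, where $F_2$ is the free group of rank two.

Let $F$ be a free group of finite rank $r$ and let $R$ be a normal subgroup. The Magnus embedding \cite{Mag} realizes $F/[R,R]$ as a subgroup of $\Z^r\wr(F/R)$. So $F/[R,R]$ is connective whenever $F/R$ is. For amenable $F/R$ this was observed in \cite{DPS}.
\end{example}

\section{Connectivity of groups of subexponential growth}
The locally indicable groups in Example~\ref{ex:solvable} that fail to be connective all have exponential growth. We show that this is unavoidable. The counting at the end of the proof goes back to Milnor \cite{Mil}, and the filtration that we use is a finite substitute for the chain of convex subgroups of a Conradian order.

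\begin{proposition}\label{prop:growth}
Let $G$ be a locally indicable group with a nontrivial expansive normal subgroup $N$. Then $G$ has a finitely generated subgroup of exponential growth.
\end{proposition}

\begin{proof}
Write $N=\ncl{F}_G$, where $F$ is finite and $1\notin F$.

\textbf{Claim.} There is a finite set $S\subset G$ containing $1$ such that every nonzero homomorphism $f\colon\langle F^S\rangle\to\R$ satisfies
\[
\max_{y\in F^S}|f(y)|>2\max_{y\in F}|f(y)|.
\]

Suppose not, and let $(S_k)$ be an increasing sequence of finite sets containing $1$ with union $G$. Then there are nonzero homomorphisms $f_k\colon\langle F^{S_k}\rangle\to\R$ with $\max_{F^{S_k}}|f_k|\leq2\max_F|f_k|$. The right hand side cannot be zero, so we may normalize to have $\max_F|f_k|=1$. For each $x\in N$ the numbers $f_k(x)$ are defined for large $k$ and form a bounded sequence. Their limit along a free ultrafilter is a homomorphism $f\colon N\to\R$ with $\max_F|f|=1$ and $|f|\leq2$ on $F^G$. This contradicts Lemma~\ref{lem:B}(a) and proves the claim.

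Fix $n\geq1$, and let $S^n$ be the set of products of $n$ elements of $S$. Put $X_0=F^{S^n}$, a finite set not containing $1$. As long as $X_i$ is nonempty, use local indicability to choose a nonzero homomorphism $\tau_i\colon\langle X_i\rangle\to\R$, and put $X_{i+1}=X_i\cap\ker\tau_i$. The sets $X_i$ decrease strictly until they are empty. For $y\in X_0$ let $\ell(y)$ be the largest $i$ with $y\in X_i$. Thus $\tau_i(y)=0$ for $i<\ell(y)$, while $\tau_{\ell(y)}(y)\neq0$. For $y,z\in X_0$ write $y\ll z$ if
\[
\ell(y)\geq\ell(z)\qquad\text{and}\qquad2\,|\tau_{\ell(z)}(y)|<|\tau_{\ell(z)}(z)|.
\]

Let $g\in S^{n-1}$, and let $i$ be the least value of $\ell$ on the subset $F^{gS}$ of $X_0$. Then $\tau_i$ is defined and nonzero on $\langle F^{gS}\rangle=g\langle F^S\rangle g^{-1}$. Apply the claim to $\tau_i(g\,\cdot\,g^{-1})$. It gives $s\in S$ and $z\in F^{gs}$ such that $|\tau_i(z)|>2|\tau_i(y)|$ for all $y\in F^g$. Then $\ell(z)=i$, and so $y\ll z$ for all $y\in F^g$.

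Starting from $g=1$ and repeating this step $n$ times, we find $s_1,\dots,s_n\in S$ and $x_1,\dots,x_n\in F$ such that the elements $y_k=g_kx_kg_k^{-1}$, where $g_k=s_1\cdots s_k$, satisfy
\[
y_1\ll y_2\ll\dots\ll y_n.
\]
Fix $k$ and let $i=\ell(y_k)$. Then $y_1,\dots,y_k\in X_i$. For $j<k$ there are two cases. If $\ell(y_j)>i$, then $\tau_i(y_j)=0$. Otherwise $\ell(y_j)=\dots=\ell(y_k)=i$, and $|\tau_i(y_j)|<2^{j-k}|\tau_i(y_k)|$. Consequently
\begin{equation}\label{eq:lacunary}
\sum_{j<k}|\tau_i(y_j)|<|\tau_i(y_k)|.
\end{equation}
It follows that the $2^n$ products $y_1^{e_1}\cdots y_n^{e_n}$ with $e_j\in\{0,1\}$ are distinct. Indeed, suppose that two of them are equal, and let $k$ be the last index at which their exponents differ. Cancelling the factors with index greater than $k$ and applying $\tau_{\ell(y_k)}$ contradicts \eqref{eq:lacunary}. Finally,
\[
y_1^{e_1}\cdots y_n^{e_n}g_n=s_1x_1^{e_1}s_2x_2^{e_2}\cdots s_nx_n^{e_n}.
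\]
So the ball of radius $2n$ for the generating set $S\cup F$ has at least $2^n$ elements. Since $S$ and $F$ do not depend on $n$, the group $\langle S\cup F\rangle$ has exponential growth.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $G$ be a countable group all of whose finitely generated subgroups have subexponential growth. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $G$ is connective.
\item $G$ is locally indicable.
\item $G$ is left-orderable.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ is amenable. Corollary~\ref{cor:LI} gives (i) $\Rightarrow$ (ii). If (ii) holds, then $G$ has property (B) by Proposition~\ref{prop:growth}, and so it is connective by Theorem~\ref{thm:main}. The implication (ii) $\Rightarrow$ (iii) is due to Burns and Hale \cite{BH}, and its converse for amenable groups is a theorem of Morris \cite{Mor}.
\end{proof}

\begin{example}
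Poly-$\Z$ groups are locally indicable. Conversely, a locally indicable virtually polycyclic group is poly-$\Z$, by induction on the Hirsch length. Hence a finitely generated virtually nilpotent group is connective if and only if it is poly-$\Z$. For Bieberbach groups this is the theorem of Dadarlat and Weld \cite[Thm.~1.2]{DW}. Theorem~\ref{thm:growth} also shows that the left-orderable group of intermediate growth studied by Grigorchuk and Mach\`{\i} \cite{GM} is connective.
\end{example}

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{BH} R.~G. Burns and V.~W.~D. Hale, A note on group rings of certain torsion-free groups, \emph{Canad. Math. Bull.} 15 (1972), 441--445.

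\bibitem{CL} N.-P. Chung and H.~Li, Homoclinic groups, IE groups, and expansive algebraic actions, \emph{Invent. Math.} 199 (2015), 805--858.

\bibitem{CH} A.~Connes and N.~Higson, D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 311 (1990), 101--106.

\bibitem{Dad} M.~Dadarlat, Group quasi-representations and almost flat bundles, \emph{J. Noncommut. Geom.} 8 (2014), 163--178.

\bibitem{DE} M.~Dadarlat and S.~Eilers, Asymptotic unitary equivalence in $KK$-theory, \emph{$K$-Theory} 23 (2001), 305--322.

\bibitem{DL} M.~Dadarlat and T.~A. Loring, $K$-homology, asymptotic representations, and unsuspended $E$-theory, \emph{J. Funct. Anal.} 126 (1994), 367--382.

\bibitem{DP1} M.~Dadarlat and U.~Pennig, Deformations of nilpotent groups and homotopy symmetric $C^*$-algebras, \emph{Math. Ann.} 367 (2017), 121--134. arXiv:1509.07737.

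\bibitem{DP2} M.~Dadarlat and U.~Pennig, Connective $C^*$-algebras, \emph{J. Funct. Anal.} 272 (2017), 4919--4943. arXiv:1609.09453.

\bibitem{DPS} M.~Dadarlat, U.~Pennig and A.~Schneider, Deformations of wreath products, \emph{Bull. Lond. Math. Soc.} 49 (2017), 23--32. arXiv:1609.00604.

\bibitem{DW} M.~Dadarlat and E.~Weld, Connective Bieberbach groups, \emph{Internat. J. Math.} 31 (2020). arXiv:1906.00942.

\bibitem{Dix} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{Gabe} J.~Gabe, Traceless AF embeddings and unsuspended $E$-theory, \emph{Geom. Funct. Anal.} 30 (2020), 323--333. arXiv:1804.08095.

\bibitem{GM} R.~I. Grigorchuk and A.~Mach\`{\i}, On a group of intermediate growth that acts on a line by homeomorphisms, \emph{Math. Notes} 53 (1993), 146--157.

\bibitem{Kui} N.~H. Kuiper, The homotopy type of the unitary group of Hilbert space, \emph{Topology} 3 (1965), 19--30.

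\bibitem{Mag} W.~Magnus, On a theorem of Marshall Hall, \emph{Ann. of Math.} 40 (1939), 764--768.

\bibitem{Mil} J.~Milnor, Growth of finitely generated solvable groups, \emph{J. Differential Geom.} 2 (1968), 447--449.

\bibitem{Mor} D.~W. Morris, Amenable groups that act on the line, \emph{Algebr. Geom. Topol.} 6 (2006), 2509--2518.

\bibitem{Schmidt} K.~Schmidt, \emph{Dynamical systems of algebraic origin}, Birkh\"auser, 1995.

\bibitem{Voi76} D.~Voiculescu, A non-commutative Weyl--von Neumann theorem, \emph{Rev. Roumaine Math. Pures Appl.} 21 (1976), 97--113.

\bibitem{Voi83} D.~Voiculescu, Asymptotically commuting finite rank unitary operators without commuting approximants, \emph{Acta Sci. Math. (Szeged)} 45 (1983), 429--431.

\end{thebibliography}

\end{document}
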